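# Compositions and collisions of rational functions in the wild case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ritt's Second Theorem describes the polynomial identities $g\circ h=g^*\circ h^*$ whose left components have coprime degrees. We prove an analogue for rational functions that allows wild ramification and needs no coprimality. There is an absolute constant $N$ with the following property. Let $g$ and $g^*$ be indecomposable and separable in characteristic $p$, with $\deg g\cdot\deg g^*\ge N$ and all wild ramification indices at most $p^2/N$. If the curve $g(x)=g^*(y)$ is irreducible of genus zero, then $g$ or $g^*$ has a Galois closure of genus at most one, or the pair lies in one of two explicit families. One family exists only in the wild case, and the bound $p^2/N$ cannot be replaced by $p^2$.

For large $p$, we deduce a classification of all collisions of rational functions at degree $p^2$, and the exact number of decomposable rational functions of that degree over $\mathbb F_q$. This number involves the supersingular $j$-invariants.

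**Keywords.** finite fields, decomposition of rational functions, Ritt's Second Theorem, wild ramification, counting special rational functions

## 1 Introduction

A rational function $f$ is *decomposable* if $f=g\circ h$ with $g$ and $h$ of degree at least 2. Two essentially different decompositions
$$f=g\circ h=g^*\circ h^*\tag{1.1}$$
form a *collision*. Ritt (1922) determined the collisions of complex polynomials. Dorey & Whaples (1974) and Zannier (1993) carried his Second Theorem, which concerns coprime degrees, over to characteristic $p$. Counting decomposable polynomials amounts to counting collisions; see von zur Gathen (2009) and Ziegler (2014). Blankertz, von zur Gathen & Ziegler (2013) classified and counted the polynomial collisions at the wild degree $p^2$, and left the case of rational functions open.

Over $\mathbb C$, Avanzi & Zannier (2003) solve $g\circ h=g\circ h^*$ for a polynomial $g$ and rational $h,h^*$. Pakovich (2018) shows that a fixed $g$ occurs in irreducible genus zero curves $g(x)=g^*(y)$ with $\deg g^*$ unbounded precisely when its Galois closure has genus at most one. Pakovich (2026) treats collisions with a Galois component and surveys the problem. Neftin & Zieve (2024) classify covers of large degree with monodromy of product type, which is close to (1.1) with equal degrees. They use the observation that low genus forces almost all multiplicities in a fiber to agree, which we reprove as Lemma 4.4. We claim no novelty for the tame part of our classification.

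All of this work on rational functions is in characteristic zero. We are not aware of an earlier classification that admits wild ramification.

Our proof has three steps. A positivity property of conductors reduces the curve $g(x)=g^*(y)$ to the two curves $g(x)=g(y)$ and $g^*(x)=g^*(y)$. We then find the functions for which the latter curves have small genus. Finally, the same positivity shows that $g$ and $g^*$ have nearly the same ramification. Locally, this positivity is an inequality of Bushnell & Henniart (2017); see also Lapid (2020).

The results are as follows.

- In every degree and characteristic, if $g(x)=g^*(y)$ is irreducible of genus zero, then $g(x)=g(y)$ or $g^*(x)=g^*(y)$ has a nondiagonal component of genus at most one (Corollary 4.2).
- For wild ramification indices up to $p^2/N$, we bound the genus of $g(x)=g(y)$ linearly from below, with explicit exceptions (Theorem 5.1).
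- In the same range we prove a Second Theorem for rational functions. This is the main result (Theorem 5.3). It contains a new family (Theorem 3.2), and its range is optimal up to the constant (Proposition 3.4).
- For large $p$, we classify the collisions at degree $p^2$ (Theorem 5.4) and count the decomposable rational functions of this degree (Theorem 6.1).

The constant $N$ comes from a limit argument, and we do not compute it.

## 2 Definitions and examples

Let $K$ be an algebraically closed field of characteristic $p\ge0$. A rational function is *linear* if its degree is 1. We identify a decomposition $f=g\circ h$ with the field $K(h)$.

For linear $\ell_0,\ell_1,\ell_2$, we call $g$ *equivalent* to $\ell_0\circ g\circ\ell_1$, and the pair $(g,g^*)$ *equivalent* to $(\ell_0\circ g\circ\ell_1,\ \ell_0\circ g^*\circ\ell_2)$.

Let $g$ be separable of degree $m$. We write $e_P$ for the multiplicity of $g$ at $P\in\mathbb P^1$, and $e_P-1+j_P$ for the different exponent. The point $P$ is *wild* if $p\mid e_P$, or equivalently if its *Swan number* $j_P$ is positive. Otherwise it is *tame*. A fiber is wild if it contains a wild point. The Riemann–Hurwitz formula reads
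$$\sum_P(e_P-1+j_P)=2m-2.\tag{2.1}$$

**Definition 2.1.** Let $g$ and $g^*$ be separable of degree at least 2.

1. $(g,g^*)$ is a *Ritt pair* if the curve $g(x)=g^*(y)$ is irreducible of genus zero.
2. $g$ is *special* if the Galois closure of $K(x)/K(g)$ has genus at most one.
3. $g$ is *$N$-moderate* if $e_P\le p^2/N$ for all wild points $P$.

By Lüroth's theorem, $(g,g^*)$ is a Ritt pair if and only if there is a collision (1.1) with $K(h,h^*)=K(x)$ and $\deg h^*=\deg g$. Every tame function is $N$-moderate, and so is every separable function of degree at most $p^2/N$.

If $g=g_1\circ g_2$, then a Ritt pair $(g,g^*)$ splits into the Ritt pairs $(g_1,g^*)$ and $(g_2,g_1^*)$, where $g_1^*$ is the base change of $g^*$ along $g_1$. Moderateness is preserved. Thus the indecomposable pairs are the building blocks.

**Example 2.2.** Let $g$ be special, say $g\colon\tilde X/H\to\tilde X/G$ with $\tilde X$ of genus at most one. Let $\tilde Y\to\tilde X$ be a separable $G$-equivariant map, with $\tilde Y/H$ of genus zero. The induced map $g^*\colon\tilde Y/G\to\tilde X/G$ collides with $g$. Both of Ritt's polynomial families arise in this way.

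The subadditive polynomials $x(x^k-1)^e$ with $ke=p-1$ are special, since substituting $x=u^e$ gives $(u^p-u)^e$.

## 3 Explicit collisions

The first family is known. Compare Avanzi & Zannier (2003) and, when $a+b$ is a power of $p$, the multiply original collisions of Blankertz et al. (2013).

**Fact 3.1.** *Let $a,b\ge1$ be coprime, $g=x^a(x-1)^b$, and $\mu\in K\setminus\{0,1\}$. Then $(g,\mu g)$ is a Ritt pair.*

*Proof.* Take $\mu_0$ with $\mu_0^a=\mu$, and put
$$h^*=\frac{x^a-1}{\mu_0x^{a+b}-1},\qquad h=\mu_0x^bh^*.$$
Then $h-1=x^{-a}(h^*-1)$, so $g(h)=\mu g(h^*)$. The field $K(h,h^*)$ contains $x^a$ and $x^b$. Finally $\deg h^*=a+b$, because $\mu\ne1$. ∎

**Theorem 3.2.** *Let $p$ be odd, and let $A,B$ be nonzero additive polynomials with no common additive left component of degree greater than 1. Put $g=A(x)+B(x^2)$. Then $(g,g+c)$ is a Ritt pair for every $c\in K^\times$.*

*Proof.* One of $A,B$ is separable, hence so is $g$. The curve $g(x)=g(y)+c$ avoids the diagonal. The coordinates $s=x-y$ and $u=x^2-y^2$ identify it with the part $s\ne0$ of the curve $A(s)+B(u)=c$.

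If $\deg A\ge\deg B$, write $A=B\circ A_1+A_2$ with $A_1,A_2$ additive and $\deg A_2<\deg B$. Then $A(s)+B(u)=A_2(s)+B(u+A_1(s))$. Continuing this Euclidean algorithm gives an automorphism of the plane that turns $A(s)+B(u)$ into $D(v)$. Here $v$ is a coordinate and $D$ is a common left component of $A$ and $B$. So $D$ is linear and the curve is a line. ∎

For instance, $g=x^p+x^2$ satisfies
$$g\Bigl(\frac{c-x^p+x^2}{2x}\Bigr)=g\Bigl(\frac{c-x^p-x^2}{2x}\Bigr)+c.$$

The next construction is an instance of Example 2.2. The function $u$ in it is familiar from $p$-descent on elliptic curves; see Voloch (1990).

**Theorem 3.3.** *Let $p\ge5$, let $E$ be an ordinary elliptic curve, and let $C_e\subseteq\operatorname{Aut}(E)$ be a subgroup of order $e\in\{2,3,4,6\}$. Let $T$ be the group of translations by $p$-torsion points. Then $e\mid p-1$, and the following hold.*

1. *There is a function $u$ on $E$, with simple poles at the $p$-torsion points and no other poles, on which $T\rtimes C_e$ acts faithfully by maps $u\mapsto\zeta u+i$. Here $\zeta^e=1$, $i\in\mathbb F_p$, and $C_e$ acts with $i=0$. The function $u$ is unique up to a factor in $\mathbb F_p^\times$.*
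2. *Put $K(x)=K(E)^{C_e}$, $h=u^e$, and $K(h^*)=K(E)^{T\rtimes C_e}$. Then $K(h)$ and $K(h^*)$ are distinct decompositions of $f=(u^p-u)^e$, which has degree $p^2$ in $x$. The left component belonging to $h$ is $g=x(x^{(p-1)/e}-1)^e$.*

*Proof.* For $\zeta\in C_e\setminus\{1\}$, the isogeny $1-\zeta$ has degree at most 4. So $C_e$ acts faithfully on $T$, and $e\mid p-1$.

Consider the functions with at most simple poles at the $p$-torsion points and no other poles. They form a space of dimension $p$. Its $T$-invariants have at most one simple pole on $E/T$, so they are constant. Hence a generator of $T$ acts by a single Jordan block, and some $u$ is sent to $u+1$. This $u$ is unique up to an additive constant.

The span of $1$ and $u$ is $C_e$-stable, and exactly one choice of the constant makes $u$ an eigenvector. Its eigencharacter is the character by which $C_e$ acts on $T$. This proves 1.

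Since $u$ has degree $p$, the functions $h$ and $h^*$ have degree $p$ in $x$. The function $f$ is invariant under $T\rtimes C_e$, and $h$ is not. This proves 2. ∎

The last construction shows where our classification has to stop.

**Proposition 3.4.** *Let $p\ge7$, $W=x^{p+1}-x^2+2x-1$, and*
$$g=x^2(x-1)^{p-2},\qquad g^*=x^2W^{p-2}.$$
*Then $(g,g^*)$ is a Ritt pair of indecomposable, nonspecial polynomials of degrees $p$ and $p(p-1)$.*

*Proof.* Put $h^*=(x^2-1)/(x^p-2x-2)$, $t=x+h^*$, and $h=h^*t^{p-2}$. Expanding gives $W(h^*)=h^*t^p-t^2=t^2(h-1)$, hence $g(h)=g^*(h^*)$. The field $K(h,h^*)$ contains $t^2$ and $t^{p-2}$, hence $t$ and $x$. Also $\deg h^*=p$. So we have a Ritt pair.

We have $W-xW'=x^2-1$ and $W(0)W(1)W(-1)\ne0$. Thus $W$ is squarefree, and $\pm1$ are the only zeros of $(g^*)'$ that are not zeros of $g^*$.

Suppose that $g^*=u\circ v$ with nonlinear polynomials $u,v$ and $v(0)=0$. If $v$ has no other zero, then $v$ is a multiple of $x^2$. But $g^*$ is not even. So $v$ shares a zero with $W$. Then $0$ is a simple zero of $u$, since its multiplicity divides $2$ and $p-2$. It follows that $\deg v\ge p$ and $\deg u<p$. Therefore $u$ has a finite nonzero critical value, and $u'(v)$ supplies at least $p$ zeros of $(g^*)'$, with multiplicity, that are not zeros of $g^*$. This is a contradiction.

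So both monodromy groups are primitive. Each contains a transposition, namely a power of the inertia generator at $0$. Hence they are symmetric groups of degree at least 7, and these do not act faithfully on a curve of genus at most one. ∎

## 4 Root multiplicities in collisions

Let $g,g^*$ be separable of degrees $m,n\ge2$. Suppose that $g(P)=g^*(Q)=c$, and let $L_P$ and $L_Q$ be the corresponding extensions of the completion $K_c$. We write $r(P,Q)$ for the sum of the different exponents over $L_P$ of the fields in $L_P\otimes_{K_c}L_Q$. Put
$$\varepsilon(g,g^*)=\sum_{P,Q}r(P,Q)-2n+2,\qquad \varepsilon(g)=\varepsilon(g,g).$$
By Riemann–Hurwitz, $\varepsilon(g,g^*)-2$ is the sum of $2\cdot\text{genus}-2$ over the components of $g(x)=g^*(y)$. Thus $\varepsilon(g,g^*)=0$ for a Ritt pair, and $\varepsilon(g)$ is the same sum over the nondiagonal components of $g(x)=g(y)$.

Take a finite Galois cover that dominates $g$ and $g^*$. Let $1+\chi$ and $1+\chi^*$ be the permutation characters of $g$ and $g^*$. For each value $c$, let $I_0\supseteq I_1\supseteq\cdots$ be the lower ramification groups at a point over $c$. For a real class function $\psi$ with $\psi(1)=0$, put
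$$\|\psi\|^2=\sum_c\sum_{i\ge0}\frac{|I_i|}{|I_0|}\langle\psi,\psi\rangle_{I_i}.\tag{4.1}$$
Each $\langle\psi,\psi\rangle_{I_i}$ is the sum of the squared multiplicities in $\psi$ of the irreducible characters of $I_i$.

**Theorem 4.1.** *With $\lambda=(m-1)/(n-1)$, we have*
$$2\lambda\,\varepsilon(g,g^*)=\varepsilon(g)+\lambda^2\varepsilon(g^*)+\|\chi-\lambda\chi^*\|^2 .$$

*Proof.* Consider the linear functional
$$B(\psi)=-2\psi(1)+\sum_c\sum_{i\ge0}\frac1{|I_0|}\sum_{\sigma\in I_i}\bigl(\psi(1)-\psi(\sigma)\bigr).$$
By the conductor–discriminant formula (Serre 1979, Chapter VI), its value on the permutation character of a cover is the sum of $2\cdot\text{genus}-2$ over the components. Hence $B(1)=-2$, $B(\chi)=B(\chi^*)=0$, and $B(\chi\chi^*)=\varepsilon(g,g^*)$. Likewise $B(\chi^2)=\varepsilon(g)$ and $B(\chi^{*2})=\varepsilon(g^*)$.

The function $\psi=\chi-\lambda\chi^*$ vanishes at $1$, so $B(\psi^2)=-\|\psi\|^2$. Expanding $\psi^2$ gives the claim. ∎

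**Corollary 4.2.** *If $(g,g^*)$ is a Ritt pair, then $\varepsilon(g)\le0$ or $\varepsilon(g^*)\le0$. In particular, $g(x)=g(y)$ or $g^*(x)=g^*(y)$ has a nondiagonal component of genus at most one.* ∎

From now on no multiplicity is divisible by $p^2$. We put $d_P=e_P$ if $P$ is tame, and $d_P=e_P/p$ if $P$ is wild. Write $K_c=K((1/z))$, and let $\Omega$ be its maximal tame extension.

We recall the structure of a separable extension $L$ of degree $p$ of $K((1/w))\subset\Omega$, with Swan number $J$ (Serre 1979, Chapters IV and VI). Its wild inertia group has order $p$. So $L\Omega=\Omega(u)$, where $u^p-u=\phi$ for a reduced Artin–Schreier representative $\phi$. The line $\mathbb F_p\phi$ is unique, hence Galois stable. This gives
$$\phi=\sum c_iw^{i/(p-1)},\qquad 0<i\le J,\quad i\equiv J \bmod (p-1),\quad p\nmid i,\quad c_J\ne0.$$
The line determines $L$ up to isomorphism. The Galois closure of $L$ has group $C_p\rtimes C_t$ with $t=(p-1)/\gcd(J,p-1)$.

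For a wild point $P$, the field $L_P$ is such an extension of $K((z^{-1/d_P}))$, with $J=j_P$. In particular $p\nmid j_P$. The $d_P$ embeddings of this subfield into $\Omega$ give $d_P$ conjugate lines, counted with multiplicity. We call them the *lines of $P$*. Their nonzero elements have degree $j_P/((p-1)d_P)$ in $z$, and we call $j_P/d_P$ the *slope* of $P$.

The *head* of a line is the line spanned by its leading terms. Each head of $P$ occurs $\delta_P=\gcd(j_P,d_P)$ times.

**Lemma 4.3.** *Let $\gamma=\gcd(d_P,d_Q)$.*

1. *$r(P,Q)-r(Q,P)=e_P(j_Q-1)-e_Q(j_P-1)$.*
2. *If $Q$ is tame, then $r(P,Q)=e_Q-\gamma$. If $P$ is tame and $Q$ is wild, then $r(P,Q)=e_Q-\gamma+e_Pj_Q$.*
3. *Let both be wild, and put $J=j_Pd_Q/\gamma$ and $J^*=j_Qd_P/\gamma$. Then $r(P,Q)=e_Q-\gamma+\gamma\bar\tau$, where $\bar\tau$ is the average of integers $\tau$ attached to the pairs (line of $P$, line of $Q$). These satisfy:*
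   - *for equal lines, $J=J^*$ and $\tau=-\gcd(J,p-1)$;*
   - *for distinct lines, $\tau\ge1$;*
   - *for distinct lines with $J=J^*$, $\tau\ge\gcd(J,p-1)$, and $\tau=J$ if the heads differ.*

*Proof.* By transitivity of the different, $r(P,Q)+e_Q(e_P-1+j_P)$ is symmetric in $P$ and $Q$. This is 1. If $Q$ is tame, then $L_P\otimes L_Q$ is a product of $\gamma$ tame extensions of $L_P$. Together with 1, this gives 2.

In 3, the algebra $L_P\otimes L_Q$ is a product of $\gamma$ algebras $L\otimes_{K'}L^*$, one for each Galois orbit of pairs of embeddings. Here $K'/K_c$ is tame of degree $d_Pd_Q/\gamma$. The fields $L,L^*$ have degree $p$ over $K'$ and Swan numbers $J,J^*$, and $L/L_P$ is tame. Each algebra has dimension $e_Q/\gamma$ over $L_P$.

If the lines are equal, then $L\cong L^*$. The algebra is then a product of $1+\gcd(J,p-1)$ fields, all tame over $L$. Otherwise it is a field $M$. It contributes $e_Q/\gamma-1+\tau$, where $\tau\ge1$ is the Swan number of $M/L$.

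Now let the lines be distinct and $J=J^*$. The Swan number of $M/K'$ equals $\tau+pJ$. It also equals the sum of the degrees, measured over $K'$, of the $p^2-1$ nonzero elements in the span of the two lines. Of the $p+1$ lines in this span, $p$ have degree $J/(p-1)$. The remaining one has degree $J'/(p-1)$, where $0<J'\le J$ and $J'\equiv J\bmod(p-1)$. Moreover $J'=J$ if the heads differ. Hence $\tau=J'$. ∎

For wild $P$ and $Q$, we obtain
$$r(P,Q)\ge e_Q-d_Q\bigl(1+\gcd(j_P,p-1)\bigr),\tag{4.2}$$
$$r(P,Q)\ge e_Q-d_P\bigl(1+\gcd(j_Q,p-1)\bigr),\tag{4.3}$$
$$r(P,P)\ge e_P-d_P+(d_P-\delta_P)j_P-\delta_P\gcd(j_P,p-1).\tag{4.4}$$
Equality holds in (4.4) when $\delta_P=1$.

**Convention.** In the rest of this section and in the proofs of Theorems 5.1 and 5.3, we consider sequences of $N$-moderate functions with $N\to\infty$, over varying fields. We pass to subsequences freely. The symbols $O$ and $o$ refer to this limit and are uniform in the points. If there are wild points, then $p\to\infty$ and $d_P=o(p)$ for all of them.

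For one function $g$ of degree $m\to\infty$, put
$$r_P=\sum_{g(Q)=g(P)}r(P,Q),\qquad R_c=\sum_{g(P)=c}r_P,$$
so that $\sum_cR_c=2m-2+\varepsilon(g)$. A fiber is *uniform* if all its multiplicities are equal.

For a rational number $\alpha$ with denominator $\nu$, put $\kappa(\alpha)=1+\alpha-2/\nu$. For $\alpha>0$ we have
$$\kappa(\alpha)-(1-\alpha)=2(\alpha-1/\nu)\ge0,\qquad \kappa(\alpha)+(1-\alpha)=2(1-1/\nu)\ge0.\tag{4.5}$$
Moreover $\kappa(1)=0$, $\kappa(1/2)=1/2$, and $\kappa(\alpha)\ge2/3$ for all other $\alpha>0$.

**Lemma 4.4.** *Let the fiber over $c$ be tame with $k$ points, and let $R_c\le3m$.*

1. *If the fiber is not uniform, then $R_c\ge m/3$.*
2. *If $k\to\infty$, then all but $O(1)$ multiplicities have a common value $e$, and the others are $O(e)$. With $\alpha_P=e_P/e$, we have $R_c/m=\sum_P\kappa(\alpha_P)+o(1)$.*
3. *If $k$ is bounded, the multiplicities have gcd 1, and $R_c\le m+o(m)$, then all multiplicities but one are equal.*

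*Proof.* $R_c$ is the sum of $e_P+e_Q-2\gcd(e_P,e_Q)$ over unordered pairs. For $e_P\ne e_Q$, this term is at least $(e_P+e_Q)/3$. So $R_c\ge\frac13\sum e_Pk_P$, where $k_P$ counts the points of multiplicity different from $e_P$. This proves 1.

It also shows that some $P$ has $k_P\le9$. Put $e=e_P$. The points of other multiplicities have $k_Q\ge k-9$, so their total multiplicity is at most $9m/(k-9)$. If $k\to\infty$, then $m\sim ke$ and these multiplicities are $O(e)$. Then $R_c=(k-O(1))\,e\sum\kappa(\alpha_Q)+O(e)$, which proves 2.

For 3, let $P_1$ have maximal multiplicity. We may assume that all ratios $\gcd(e_P,e_Q)/m$ converge. Let $A$ be the set of $P$ for which $\gcd(e_P,e_{P_1})/m$ has a positive limit. The multiplicities in $A$ have a common divisor of order $m$. So the complement $A'$ is nonempty, and $\gcd(e_P,e_Q)=o(m)$ for $P\in A$ and $Q\in A'$.

Let $m_A\ge m/k$ be the total multiplicity of $A$. The pairs in $A\times A'$ contribute at least $|A'|\,m_A+(m-m_A)-o(m)$ to $R_c$. Hence $|A'|=1$, and the pairs within $A$ contribute $o(m)$. By the bound in 1, applied to $A$, its multiplicities are equal. ∎

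**Lemma 4.5.** *Let the fiber over $c$ be wild, with $R_c\le3m$. Let it have $t$ tame points of total multiplicity $m_t$. Put $m_w=m-m_t$ and $\sigma=\sum j_P$.*

1. *We have $\sum_{P\text{ tame}}r_P\ge t\,m_w(1-1/p)+m_t\sigma$. In particular, the fiber has $O(m/p)$ points.*
2. *If $\sigma=O(m/p)$, then $r_P\ge m-o(m)$ for every wild $P$. So $R_c\ge m-o(m)$, and $R_c\ge2m-o(m)$ if $t\ge1$.*

*Proof.* Part 1 follows from Lemma 4.3(2) and $m_w\ge p$. For wild $P$, the tame points contribute at least $m_t-td_P$ to $r_P$, and $td_P\le tm_w/p=o(m)$. By (4.3), the wild points contribute at least $m_w-2d_P\sigma=m_w-o(m)$. ∎

## 5 Classification

We first determine the functions for which $\varepsilon(g)$ is small.

**Theorem 5.1.** *There is an absolute constant $N$ with the following property. Let $g$ be indecomposable, $N$-moderate and not special, of degree $m\ge N$. If $\varepsilon(g)\le m/N$, then $g$ is equivalent to one of the following.*

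- **(a)** *$x^a(x-1)^b$, with coprime $0<a<b$ and $p\nmid ab(a+b)$.*
- **(b)** *$x^a(x^k-1)^e$, with $a\in\mathbb Z$, $e\ge1$, $1\le k<p$, $a+ke=pd>0$, $p\nmid ade$, and $\gcd(a,ke)=1$.*
- **(c)** *$x^{2p}+b_2x^2+b_1x$, with $b_1\ne0$.*

*Proof.* Take a sequence of counterexamples. Then
$$\sum_cR_c\le2m+o(m).\tag{5.1}$$
A nonuniform tame fiber has $R_c\ge m/3$. Every other ramified fiber contributes at least $m/2$ to (2.1). So the number of critical values is bounded.

By Lemmas 4.4 and 4.5, we may assume that each critical value $c$ is of one of two kinds. It is *heavy* if it contributes at least $m-o(m)$ to (2.1), as all wild fibers do. Otherwise it is tame, and the number $e$ of Lemma 4.4(2) is a constant $e_c$, the *order* of $c$. It then contributes $(1-1/e_c)m+O(1)$.

Where $\alpha_P$ is defined, we write $\nu_P$ for its denominator. In a tame fiber we call $P$ *exceptional* if $\alpha_P\ne1$. By (2.1), one of the following three cases occurs.

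**Case I: no heavy value.** Then $\sum(1-1/e_c)=2$, and (2.1) becomes $\sum(1-\alpha_P)=2$. The numbers $\kappa(\alpha_P)$ lie in a fixed finite set, so (5.1) gives $\sum\kappa(\alpha_P)\le2$. By (4.5), every $e_P$ divides its $e_c$. So the Galois closure is tame with indices $e_c$ and has genus one, a contradiction.

**Case II: one heavy value $\infty$, two values $\pm2$ of order 2, and all others of order 1.** Let $w$ be the number of points of odd multiplicity over $\pm2$. It is even. It is nonzero, since otherwise $(g-2)/(g+2)$ is a square.

The number $\rho=\sum(\alpha_P-1/\nu_P)$, summed over the points with finite value, is a nonnegative integer. Now (2.1) and (5.1) give
$$\sum_{g(P)=\infty}(1-j_P)=2-\frac w2+\rho,\qquad \frac{R_\infty}m\le2-\frac w2-\rho+o(1).$$
If the fiber over $\infty$ is wild, then Lemma 4.5(2) applies. It shows that there is no tame pole and that $(w,\rho)=(2,0)$. Then the first equation fails. So the fiber is tame, and $(w,\rho)$ is $(2,0)$ or $(2,1)$.

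For $(2,0)$, the Galois closure has indices $2,2,m$ and genus zero.

For $(2,1)$, there are two poles and $R_\infty=o(m)$, so both have multiplicity $m/2$. The quadratic extension of $K(x)$ defined by $y+1/y=g$ has two branch points, so it is rational. In it $y=v^{m/2}$ for some $v$. If $\bar v$ is the conjugate of $v$, then $v\bar v$ is constant. So $g=v^{m/2}+\bar v^{m/2}$ is a polynomial of degree $m/2$ in $v+\bar v\in K(x)$, and $g$ is decomposable. Both possibilities are excluded.

**Case III: $\infty$ is heavy, and all critical values other than $0$ and $\infty$ have order 1.** Let $\rho$ be the contribution of these other values to (2.1). Then
$$\sum_{g(P)\in\{0,\infty\}}(1-j_P)=2+\rho,\qquad R_0+R_\infty\le(2-\rho)m+o(m).\tag{5.2}$$

Suppose first that both fibers are tame. If $\rho=0$, then $g$ is equivalent to $x^m$ and is special. If $\rho=1$, we obtain (a). If $\rho=2$, both fibers are uniform and have four points in total. Then $g$ is an $(m/2)$th or $(m/3)$th power, hence decomposable.

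If both fibers are wild, then (5.2) shows that there is a tame zero or pole and that $\sum j_P=O(m/p)$. Lemma 4.5(2) gives $R_0+R_\infty\ge3m-o(m)$, which is impossible.

So we may assume that the fiber over $\infty$ is wild and the fiber over $0$ is tame, with $k_0$ points. When $k_0\to\infty$ or this fiber is uniform, let $e$ be its prevailing multiplicity. We then put
$$\alpha_P=\begin{cases}e_P/e&\text{for zeros,}\\ j_P-e_P/e&\text{for poles,}\\ e_P&\text{otherwise.}\end{cases}$$
Equation (5.2) and Lemma 4.3(1) become
$$\sum_P(1-\alpha_P)=2,\qquad r(P,Q)-r(Q,P)=e_P(\alpha_Q-1)-e_Q(\alpha_P-1)\quad\text{for poles }P,Q.\tag{5.3}$$
Summing the second identity over $Q$ shows that $\alpha_P=O(1)$ for every pole. Also $\alpha_P\ne0$ for every pole, because $p\nmid ej_P$ if $P$ is wild.

**Claim.** *One of the following holds.*

- *(P) There is only one pole, and $R_\infty\ge m-o(m)$.*
- *(L) There are two poles, $\rho=0$, and the fiber over $0$ is uniform.*

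*Proof of the claim.* We use the notation of Lemma 4.5 for $c=\infty$. Suppose first that $r_P\ge m-o(m)$ for all wild poles. If $t=0$, the claim follows from (5.2). If $t\ge1$, then there is just one wild pole, $\rho=0$, the fiber over $0$ is uniform, and
$$t\,m_w(1-1/p)+m_t\sigma\le m+o(m).$$
For $t\ge2$ this forces $m_w=o(m)$ and $\sigma=1$. Then (5.2) says $k_0+t=2$, which is impossible. So $t=1$ and (L) holds.

Now suppose that some wild pole $P_0$ has $r_{P_0}\le(1-c_0)m$, for a constant $c_0>0$. By Lemma 4.5(2), we may assume $\sigma p/m\to\infty$. Then $k_0\to\infty$ and $m_t=o(m)$, and each tame pole $Q$ has $r_Q\ge m-o(m)$.

Call a wild pole *standard* if $e\mid p-1$ and all its lines equal $\mathbb F_p\,bz^{1/e}$ for some $b\in K^\times$. A standard pole has $\alpha_P=-d_P/e$ and $\gcd(j_P,p-1)=(p-1)/\nu_P$.

*Step 1: wild poles that are not standard.* Let $P,Q$ be wild poles with $r(P,Q)\le(1-c_1)e_Q$, for a constant $c_1>0$. We show that $P$ is standard.

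By (4.2), $\gcd(j_P,p-1)\ge c_1p-1$. So $t_P=(p-1)/\gcd(j_P,p-1)$ is bounded. Since $\alpha_P$ is bounded, we also get $e=O(d_P)$. The integer
$$t_P\bigl(ej_P-(p-1)d_P\bigr)=t_P(d_P+e\alpha_P)$$
is divisible by $p-1$ and is $o(p)$. So it vanishes, and the lines of $P$ have degree $1/e$.

Furthermore $\bar\tau<0$ in Lemma 4.3(3), so more than half of the pairs of lines are equal. The distinct lines of $P$ occur equally often, so there is only one. Being Galois stable over $K_c$, its exponents lie in one class of $\frac1{p-1}\mathbb Z/\mathbb Z$. As the top exponent is $1/e\le1$, the pole $P$ is standard.

Consequently, every wild pole that is not standard has $r_P\ge m-o(m)$.

*Step 2: the dominant line.* Group the standard poles by their line. Let $S$ be a class of maximal total multiplicity $\theta m$, and let $S'$ be the set of all other poles. For standard $P$ and wild $Q$, Lemma 4.3 gives
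$$r(P,Q)\ge\begin{cases}e_Q-d_Q(j_P+1)&\text{if $Q$ is in the class of $P$,}\\ e_Q+d_Q(j_P-1)&\text{if $Q$ is in another class,}\\ e_Q&\text{if $Q$ is not standard.}\end{cases}$$
By maximality of $S$, every $Q\in S'$ therefore has $r_Q\ge m-o(m)$. Hence $|S'|\le2$ and $P_0\in S$.

Put $s=\sum_Sd_P/e$. By (5.3), $|S|$ and $s$ are bounded. The last display gives $r_{P_0}\ge(1-\theta s-o(1))m$, so $\theta$ and $s$ are bounded away from zero. For $P,Q\in S$, (4.2) gives
$$r(P,Q)\ge e_Q(1-1/\nu_P-1/p).\tag{5.4}$$
Let $C=\sum\kappa(\alpha_P)$ and $F=\sum(1-\alpha_P)$, both summed over the points that are not poles.

*Step 3: $S'$ is nonempty.* Suppose that it is empty. The equation $u^p-u=bz^{1/e}$ defines a Galois extension $K(u)/K(z)$ of genus zero and degree $pe$. Since $g$ is indecomposable and not special, it is linearly disjoint from $K(x)$, where $z=g(x)$.

The extension $K(x,u)/K(x)$ is tame, with ramification index $\nu_P$ at each point $P$. So Riemann–Hurwitz gives $\sum(1-1/\nu_P)\ge2-o(1)$. By (5.3) we obtain $\sum(\alpha_P-1/\nu_P)\ge-o(1)$. The poles contribute less than $-s$ to this last sum, so the other points contribute at least $s-o(1)$.

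Now $\kappa(\alpha)=(1-1/\nu)+(\alpha-1/\nu)$. Together with (5.4), this yields $\sum R_c/m\ge2+s-o(1)$, contradicting (5.1).

*Step 4: conclusion.* For $P\in S$ and $Q\in S'$ we have $r(Q,P)\ge e_P$. By (5.3), this gives $r(P,Q)\ge e_P\alpha_Q+e_Q(1-\alpha_P)$. Also by (5.3),
$$\sum_{S'}\alpha_Q=|S|+s+|S'|-2+F.\tag{5.5}$$
Adding up these bounds and (5.4), we find from (5.1) that
$$2+o(1)\ge|S'|+\theta(2|S|+|S'|-2)+(1-\theta)(|S|+s)+\theta\Bigl(s-\sum_S\frac1{\nu_P}\Bigr)+(C+\theta F).$$
The last two terms are nonnegative, by $d_P/e\ge1/\nu_P$ and by (4.5). It follows that $S=\{P\}$, $S'=\{Q\}$, $\theta\to1$, $s-1/\nu_P\to0$, and $C+F\to0$.

By (4.5), $\alpha$ is an integer at every point that is not a pole. So $C=-F$ is an integer. If $C=0$, then (L) holds. Otherwise $r_Q\ge m-o(m)$ and (5.1) force $C=1$ and $r_P=o(m)$. By (5.4), $\nu_P=1$, and hence $s=1$. Then (5.5) gives $\alpha_Q=0$, which is impossible. The claim is proved.

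**Case (P).** We may take $g$ to be a polynomial of degree $m=pd$. We have $R_0/m+\rho\le1+o(1)$. The multiplicities of the zeros have gcd 1, since $g$ is indecomposable and separable.

If $k_0$ is bounded, the fiber over $0$ is therefore not uniform. So $\rho=0$, and Lemma 4.4(3) applies.

If $k_0\to\infty$, then $\sum\kappa(\alpha_P)\le1+o(1)$ over the finite points. So there is at most one exceptional point, or there are two with $\alpha_P=1/2$. The latter would give $\alpha=0$ at the pole, by (5.3). If no zero is exceptional, then $e=1$, and we subtract a constant from $g$ to move the exceptional point, if any, into the fiber over $0$.

In all cases we may write $g=x^aW^e$. Here $W$ is squarefree of degree $k\ge1$ with $W(0)\ne0$, $\gcd(a,e)=1$, and $0$ is the only possible finite critical value. Differentiating shows that
$$aW+exW'\text{ is constant.}\tag{5.6}$$
By (5.2), the pole has Swan number $k$, so $k\ne p$.

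The coefficient of $x^i$ in (5.6) is $e(i-k)$ times that of $W$. So if $k<p$, then $W$ is a binomial. We obtain (b), where $\gcd(a,k)=1$ by indecomposability.

In general, $R_0=k(e+a-2)=m-a+k(a-2)$. Put $\delta=\gcd(k,d)$, which divides $a=pd-ke$. By (4.4),
$$\varepsilon(g)\ge(k-1)(a+d-2-\delta)-\delta\bigl(1+\gcd(k,p-1)\bigr),\tag{5.7}$$
with equality if $\delta=1$.

Let $k>p$. Then $d\ge2$, $m<kd$, and $\gcd(k,p-1)\le k/2$. So (5.7) gives
$$a+d-2-\tfrac32\delta\le o(d).$$
The left side is at least $d/2-2$, so $d$ is bounded and $m=O(k)$. Now $R_0\le m+o(m)$ gives $a\le2$. Then $\delta\in\{1,2\}$, and the displayed inequality forces $d=2$. Since $ke<2p$, we have $e=1$.

Thus $\deg g=2p$ and $\deg g'\le1$. A shift of $x$ removes the term in $x^p$, and we obtain (c). Here $b_1\ne0$ by indecomposability.

**Case (L).** Write $k=k_0$, so that $m=ke$. By (5.3), the poles $P,Q$ satisfy $\alpha_P=-\alpha_Q=a/e$ for a positive integer $a$, after ordering them suitably. In particular $P$ is wild, and $j_P+j_Q=k$. Since $g$ is not a power, $\gcd(a,e)=1$. The second identity in (5.3) gives
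$$\varepsilon(g)-2=ak+\bigl(r(P,P)-e_P\bigr)+\bigl(r(Q,Q)-e_Q\bigr)+2\bigl(r(P,Q)-e_Q\bigr).\tag{5.8}$$

If $k<p$, then $p\nmid m$, so $Q$ is tame with $e_Q=a$. Then $g=x^{-a}W^e$, and (5.6) holds with $-a$ in place of $a$. We obtain (b) as before.

Suppose that $k\ge p$. Then $a=O(e)=o(m)$. If both poles are wild, their slopes differ, so they have no common line. Hence (4.4), (5.8) and Lemma 4.3 give
$$\varepsilon(g)\ge\sum_{V\text{ a wild pole}}\Delta_V-o(m),\qquad \Delta_V=(a+d_V-\delta_V)j_V-\delta_V\gcd(j_V,p-1).$$
As $ej_V-pd_V=\pm a$, the number $\delta_V$ divides both $a$ and $d_V$. So $\Delta_V\ge0$. Moreover $\Delta_V\ge d_Vj_V/2$, unless $a=d_V=\delta_V$ and $j_V\mid p-1$.

Let $V$ be the pole of larger multiplicity, and let $V=P$ in case of a tie. Then $j_V=e_V/e+O(1)\ge p/3$, so $V$ is wild. In the exceptional situation we have $ej_V=a(p\pm1)$ and $a\mid j_V\mid p-1$.

- With the plus sign, $j_V/a$ divides $2$. So $j_V\le2d_V=o(p)$, a contradiction.
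- With the minus sign, $V=Q$ and $a\mid e$. So $a=1$ and $e_Q=p\le e_P$, contradicting the choice of $V$.

Therefore $\Delta_V\ge e_V/6\ge m/12$. This contradicts $\varepsilon(g)\le o(m)$. ∎

In type (b), we have $\gcd(k,d)=\gcd(a,d)=1$. There is exactly one wild point. It has Swan number $k$ and slope $k/d$, and $\gcd(k,p-1)=\gcd(k,a-d)$. In type (c), the pole has slope $p-1$ if $b_2\ne0$, and slope $p-\frac12$ if $b_2=0$.

**Lemma 5.2.** *Let $g$ be a nonspecial function of type (a), (b) or (c). Then $\varepsilon(g)\ge-2$. In type (b),*
$$\varepsilon(g)=\begin{cases}(k-1)(a+d-3)-1-\gcd(k,a-d)&\text{if }a>0,\\ (k-1)(|a|+d-1)-1-\gcd(k,a-d)&\text{if }a<0.\end{cases}\tag{5.9}$$
*If $g$ is of type (b) with $\varepsilon(g)\le0$, then $k=1$ or $|a|+d\le6$, and in either case $\gcd(k,p-1)\le6$.*

*Proof.* In type (a), the two finite critical values each have $R_c=m-2$, and $R_\infty=0$. So $\varepsilon(g)=-2$. In type (c), the nondiagonal part of $g(x)=g(y)$ is birational to the line $u^p+b_2u+b_1s=0$, with $s,u$ as in Theorem 3.2. So again $\varepsilon(g)=-2$.

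Formula (5.9) follows from (5.7) and (5.8). If $a=d$, then both equal 1 and $g$ is special by Example 2.2. So $a\ne d$, and the remaining assertions can be read off from (5.9). ∎

We can now prove the main result.

**Theorem 5.3.** *There is an absolute constant $N$ with the following property. Let $(g,g^*)$ be a Ritt pair of indecomposable $N$-moderate rational functions with $\deg g\cdot\deg g^*\ge N$. Then $g$ or $g^*$ is special, or $(g,g^*)$ is equivalent to one of the following pairs.*

- **(M)** *$(g_0,\mu g_0)$, where $g_0=x^a(x-1)^b$ with coprime $a,b\ge1$, and $\mu\ne0,1$.*
- **(Q)** *$(g_0,g_0+c)$, where $c\ne0$, and $g_0=x^p+x^2$ or $g_0=x^{2p}+b_2x^2+b_1x$ with $b_1\ne0$.*

Conversely, these are Ritt pairs by Fact 3.1 and Theorem 3.2. By Proposition 3.4, the theorem becomes false if $p^2/N$ is replaced by $p^2$.

*Proof.* Take a sequence of counterexamples with degrees $m\le n$, so that $n\to\infty$ and $\lambda\le1$. Let $h,h^*$ parametrize the curve. Riemann–Hurwitz for $h$ and $h^*$ gives
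$$\sum r(P,Q)=2n-2,\qquad\sum r(Q,P)=2m-2,\tag{5.10}$$
where $P$ refers to $g$ and $Q$ to $g^*$.

*Step 1: $m\to\infty$.* We argue as in Pakovich (2018). If $m$ is bounded, then $g$ is tame, and so is its base change $h^*$. The Galois closure of $h^*$ has degree at most $m!$ and at most $2m-2$ branch points, so its genus is bounded. It maps separably onto the Galois closure of $g$, with degree at least $n/m!$. The latter curve has genus at least two. So $n$ is bounded, a contradiction.

*Step 2: both functions are of type (a), (b) or (c).* By Theorem 5.1 and Lemma 5.2, the even integers $\varepsilon(g)$ and $\varepsilon(g^*)$ are at least $-2$. Put $\psi=\chi-\lambda\chi^*$. Theorem 4.1 gives
$$\varepsilon(g)+\lambda^2\varepsilon(g^*)+\|\psi\|^2=0.$$
Hence $\varepsilon(g)\le0$, after exchanging $g$ and $g^*$ if necessary when $m=n$. Moreover
$$\varepsilon(g^*)\le2/\lambda^2,\qquad\|\psi\|^2\le2+2\lambda^2\le4.\tag{5.11}$$
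So $g$ is of type (a), (b) or (c). We show that $n=o(m^2)$.

Suppose that some fiber of $g$ consists of one double point and $m-2$ simple points. This covers type (a), type (c) with $b_2\ne0$, and $x^p-x^2$. By (5.10), the fiber of $g^*$ over the same value contributes at most $2n/(m-2)$ to the formula (2.1) for $g^*$. So it has at least $n-4n/(m-2)$ simple points. Each contributes 1 to the second sum in (5.10). Therefore $n\le2m+O(1)$ and
$$\lambda\ge1/3.\tag{5.12}$$

Otherwise $g$ has a wild pole $P$ with $\gcd(j_P,p-1)\le6$. A tame pole $Q$ of $g^*$ has $r(Q,P)\ge e_Q$. A wild one has $r(Q,P)\ge e_P-7d_Q\ge p/2$, by (4.3). So the tame poles have total multiplicity at most $2m$, and there are at most $4m/p$ wild poles, each of multiplicity $o(p^2)$. Hence $n\le2m+o(mp)=o(m^2)$.

Now (5.11) gives $\varepsilon(g^*)\le o(n)$, so Theorem 5.1 applies to $g^*$ as well.

*Step 3: the wild points.* Each function has at most one wild point. Let $P$ be a wild point of $g$. The restriction of $\chi$ to the inertia group is the sum of a tame part and a part $\omega$ of dimension $(p-1)d_P$. On $I_1$, the part $\omega$ is the sum of the Artin–Schreier characters of the nonzero elements of the lines of $P$.

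These elements all have the same degree. So there is an $i_0$ such that $I_i$ has no invariants in $\omega$ for $1\le i\le i_0$ and acts trivially for $i>i_0$. Moreover
$$\sum_{i=1}^{i_0}|I_i|/|I_0|=j_P/\dim\omega.$$
The same holds for $g^*$, with a part $\omega^*$.

If $g^*$ is tame over $g(P)$, then the trivial characters of $I_1,\dots,I_{i_0}$ contribute $j_P\dim\omega\ge p-1$ to (4.1). This contradicts (5.11). If $g$ is of type (a) and $g^*$ is wild, we similarly get $\|\psi\|^2\ge\lambda^2(p-1)$, contradicting (5.11) and (5.12). So either both functions are of type (a), or they have wild points $P,Q$ over the same value $\infty$.

In the latter case, suppose that $P$ and $Q$ have no common head. Then $\omega$ and $\omega^*$ share no nontrivial constituent on any $I_i$. Their constituents contribute at least $1+\lambda^2$ to (4.1) for $i=0$. Their nontrivial constituents contribute at least $j_P+\lambda^2j_Q$ for $i\ge1$.

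By (5.11), we get $j_P=j_Q=1$, and the trivial characters contribute nothing for $i\ge1$. So $I_i$ acts trivially on $\omega$ exactly when it does on $\omega^*$, which means that the slopes agree. We conclude:
$$P\text{ and }Q\text{ have the same slope, and they have a common head if }j_P>1.\tag{5.13}$$

*Step 4: type (a).* Every nontrivial character of an inertia group has multiplicity at most 1 in $\chi$ and in $\chi^*$. Let $\varphi$ be Euler's function. If the characters of order $t$ at some value occur in only one of $\chi,\chi^*$, they contribute at least $\lambda^2\varphi(t)$ to (4.1). By (5.11) and (5.12), this is impossible for $t\to\infty$.

Taking $t=n$ shows that $n=m$ and that both functions are totally ramified over $\infty$. Taking $t=b>m/2$ shows that $g^*$ has a zero of multiplicity $b$. So $g^*=\mu g$ up to a linear substitution, and $\mu\ne1$ by irreducibility. This is (M).

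*Step 5: type (c).* A function of type (b) has slope at least $p-1$ only if $k=p-1$ and $d=1$. If then $e=1$, it is special. If $e\ge2$, then $a\le2-p$, and (5.9) shows that $\varepsilon$ exceeds the degree. Both are excluded. By (5.13), if one function is of type (c), then so is the other.

We may then write $g=x^{2p}+b_2x^2+b_1x$ and $g^*=y^{2p}+b_2^*y^2+b_1^*y+c$, where $b_2$ and $b_2^*$ are both zero or both nonzero. With $u=x^2-y^2$, the curve is
$$u^p+b_2x^2-b_2^*y^2+b_1x-b_1^*y=c.$$

Suppose that $b_2\ne b_2^*$. Then
$$du=2\,\frac{2(b_2^*-b_2)xy+b_1^*x-b_1y}{2b_2^*y+b_1^*}\,dx.$$
At a place at infinity, $x$ and $y$ have poles of the same order $v$. The factor in front of $dx$ has a pole of order $v$, and $u$ has pole order at most $2v/p$. So $dx$ has order at least $v-2v/p-1>-1$. Hence $dx$ is a nonzero regular differential, which is impossible in genus zero.

Thus $b_2=b_2^*$, and we have
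$$(b_1^*x-b_1y)^2=(u^p+b_2u-c)^2+(b_1^{*2}-b_1^2)\,u.$$
The function $u$ is not constant, since the curve is not a line. If $b_1^{*2}\ne b_1^2$, differentiation shows that the right side, as a polynomial in $u$, has at most one multiple root, and that such a root is double. Our curve then dominates one of genus at least $p-2$, which is impossible.

So $b_1^*=\pm b_1$, and $g^*=g+c$ up to the sign of $y$. By irreducibility $c\ne0$. This is (Q).

*Step 6: type (b).* By (5.13), both functions have the same $k$ and $d$. We may write
$$g=x^a(x^k-1)^e,\qquad g^*=\mu x^{a^*}(x^k-1)^{e^*}+c.$$
If $k=1$, we may assume $e>a$ and $e^*>a^*$. Then $ke\ge m/2$, by Lemma 5.2.

Let $e\ge2$. The $\varphi(e)$ inertia characters of order $e$ at $0$ have multiplicity $k$ in $\chi$. In $\chi^*$ they have multiplicity $k$, $1$ or $0$. Since $k^2\varphi(e)\to\infty$, the bound (5.11) forces $\lambda\to1$ and multiplicity $k$ in $\chi^*$. Hence $c=0$ and $e^*\ge e$. The same argument with the characters of order $e^*$ gives $e\ge e^*$. So $g^*=\mu g$.

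Let $e=1$. Then $k\to\infty$, so (5.9) and $\varepsilon(g)\le0$ give $a>0$ and $a+d=3$. Since $k=pd-a<p$, we have $g=x^p-x^2$, and (5.12) holds. If $e^*\ge2$, then a character of order $e^*$ at $c$ has multiplicity $k$ in $\chi^*$ and at most 1 in $\chi$. This contradicts (5.11). So $e^*=1$ and $g^*=\mu g+c$.

If $k=1$, then $e\ge2$ and $g$ has three zeros and poles in total. This is (M), after inverting $g$ and $g^*$ when $a<0$.

Let $k\ge2$. For all nonzero $\phi$ in the lines of $P$, the leading term of $\phi^{d(p-1)}$ is the same monomial $Cz^k$. For $Q$ it is $C\mu^{-k}z^k$. By (5.13), $\mu^k=1$. Since $\gcd(a,k)=1$, we have $\mu g(x)=g(\zeta x)$ for a $k$th root of unity $\zeta$. Irreducibility now requires $c\ne0$. So $e=1$, and we have (Q), because $x^p-x^2$ becomes $x^p+x^2$ after scaling. ∎

At degree $p^2$ we can also list the special pairs.

**Theorem 5.4.** *Let $p$ be sufficiently large, and let $f\in K(x)$ be separable of degree $p^2$ with two distinct decompositions. Then exactly one of the following holds, up to equivalence and the order of the two decompositions.*

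- **(P)** *$f$ is a polynomial.*
- **(Q)** *The left components are $x^p+x^2$ and $x^p+x^2+c$, with $c\ne0$.*
- **(E)** *The collision is one of those in Theorem 3.3.*

*In cases (Q) and (E), $f$ has exactly two decompositions. In case (E), exactly one of the two left components is special.*

The collisions in case (P) are classified by Blankertz et al. (2013).

*Proof.* All components have prime degree $p$, so $K(h,h^*)=K(x)$ and $(g,g^*)$ is a Ritt pair. For $p\ge N$, Theorem 5.3 applies.

Case (P) means that $f$ has a totally ramified point, and this holds for the pairs (M) of degree $p$. In (Q) and (E), the only wild point of $g$ is its pole, and $f$ has several poles. So these cases are disjoint from (P). In (Q), both left components have monodromy group $S_p$ and are not special. So (Q) and (E) are disjoint.

It remains to consider a special $g$, with Galois closure $\tilde X$ and group $G$, when $f$ has no totally ramified point. If $\tilde X$ has genus one, then $G$ is solvable. If it has genus zero, then by Dickson's classification of the finite subgroups of $\mathrm{PGL}_2(K)$ (see Valentini & Madan 1980), $G$ is solvable or is $\mathrm{PSL}_2(p)$ or $\mathrm{PGL}_2(p)$. The last two groups have no subgroup of index $p$ for $p>11$. Thus $G=C_p\rtimes C_e$ with $e\mid p-1$.

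We claim that $h^*$ is tame. Otherwise it is totally ramified at some point, and $g$ has a wild point $P$ over the corresponding value. If $g^*$ were tame over this value, it would have at least two points there, and $\sum_Qr(Q,P)\ge2(p-1)+p$. This contradicts (5.10). So $g^*$ is totally ramified there, and so is $f$, which we excluded.

The Galois closure $E$ of $h^*$ has function field $K(\tilde X)K(h^*)$. Its group is a transitive subgroup of $G$ of index 1 or $p$, hence equals $G$. An inertia group of order $t$ contributes $(p-1)(1-1/t)$ to the formula (2.1) for $h^*$. So $\sum(1-1/t)=2$, and $E$ has genus one. The group $C_p$ acts freely, hence as the group $T$ of translations of order dividing $p$. Thus $E$ is ordinary.

The map $E\to\tilde X$ is $G$-equivariant and separable of degree $p$. If $\tilde X$ had genus one, this map would be the quotient by $T$. But $T$ acts nontrivially on $\tilde X$. So $\tilde X=\mathbb P^1$, with a coordinate $u$ on which $G$ acts by $u\mapsto\zeta u+i$. The poles of $u$ on $E$ form one $T$-orbit. The group $C_e=\operatorname{Gal}(K(E)/K(x))$ fixes one of them, which we take as the origin. Since $E/C_e$ is rational, $e\in\{2,3,4,6\}$. This is (E).

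Suppose that $g^*$ is special as well. By symmetry, it is then $\mu x(x^{(p-1)/e^*}-1)^{e^*}+c$ with $e^*\le6$, up to a linear substitution. The critical values of $h^*$ are the pole of $g^*$ and those zeros of $g^*$ whose multiplicity is not divisible by $e$. So there are at most 2 or at least $(p-1)/6$ of them. But $\sum(1-1/t)=2$ requires 3 or 4. So $g^*$ is not special.

Finally, let $f=g_3\circ h_3$ be a third decomposition. In case (E), the pair $(g,g_3)$ is again of type (E). The Galois closure of $h_3$ has function field $K(u,x)=K(E)$, and its group is $T\rtimes C_e$. So $K(h_3)=K(h^*)$, a contradiction.

In case (Q), the pole of $g$ has Swan number $p-2$. In a pair of type (E), both poles have Swan number $(p-1)/e$, because $h^*$ is tame. So $(g,g_3)$ is of type (Q), and $g_3=g+c_3$ up to a linear substitution. The finite critical values of $f$ are $0$ and $c$, so $c_3\in\{0,c\}$. Then $g_3$ does not form a Ritt pair with both $g$ and $g^*$, a contradiction. ∎

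## 6 Counting at degree $p^2$

Let $q$ be a power of $p$. We count rational functions over $\mathbb F_q$ up to linear left composition, that is, we count the subfields $\mathbb F_q(f)$ of $\mathbb F_q(x)$. There are $q^{2n-2}$ of them at degree $n$. Let $D_{p^2}$ be the set of those of degree $p^2$ that are decomposable over $\mathbb F_q$.

Let $\tau$ be the number of positive divisors of $p-1$. For odd $p$, put
$$\Pi=\frac{(\tau q-q+1)(q-1)(qp-p-2)}{2(p+1)}+\frac{q(q-1)(q-2)(p-3)}4.$$
Blankertz et al. (2013, Section 6) prove that exactly $q^{2p-2}-q^{p-1}+1-\Pi$ monic polynomials of degree $p^2$ over $\mathbb F_q$ with constant term zero are decomposable. The inseparable ones account for the term $q^{p-1}-1$. So $\Pi$ is the sum, over the separable decomposable ones, of the number of decompositions minus one.

**Theorem 6.1.** *Let $p$ be sufficiently large. Let $s_q$ be the number of supersingular $j$-invariants in $\mathbb F_q$, and let $\iota$ be the number of $e\in\{3,4,6\}$ that divide $p-1$. Then*
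$$\#D_{p^2}=q^{4p-4}-q^{2p-2}+1-(q+1)\,\Pi-(q^3-q)\Bigl(\frac{3q-1}2-s_q+\iota\Bigr).$$

*Proof.* There are $q^{4p-4}$ chains $\mathbb F_q(f)\subset\mathbb F_q(h)\subset\mathbb F_q(x)$ with both degrees equal to $p$. From this number we subtract, for each decomposable $f$, its number of decompositions minus one.

There are $q^{2p-2}$ inseparable $f$. For these, $g$ or $h$ is inseparable, so the decompositions are $\mathbb F_q(x^p)$ and $\mathbb F_q(f^{1/p})$. They coincide only for $\mathbb F_q(f)=\mathbb F_q(x^{p^2})$. So we subtract $q^{2p-2}-1$.

In case (P) of Theorem 5.4, the totally ramified point is unique by (2.1), hence rational. Moving it to $\infty$ turns $f$ and all its decompositions into polynomial ones. There are $q+1$ rational points, so we subtract $(q+1)\Pi$.

For the other cases, let $K=\overline{\mathbb F}_q$, and let $\mathrm{PGL}_2(K)$ act by substitution on the ordered collisions $(K(h),K(h^*))$. The stabilizers are finite, since $f$ has at least three critical points. By the theorem of Lang (1956), each Frobenius-stable orbit contains a Frobenius-fixed point. If its stabilizer is $H$, then the fixed points in the orbit correspond to the cosets $\sigma H$ with $\sigma^{-1}\mathrm{Frob}(\sigma)\in H$. There are $|H|(q^3-q)$ such $\sigma$. So each stable orbit contains exactly $q^3-q$ ordered collisions defined over $\mathbb F_q$.

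In case (Q), the linear self-equivalences of $g=x^p+x^2$ are $g(\zeta x)=\zeta^2g(x)$ with $\zeta^{p-2}=1$. So the orbits correspond to the values $c^{p-2}\in K^\times$, and $q-1$ of them are stable. Each $f$ is counted twice, so we subtract $(q^3-q)(q-1)/2$.

In case (E), we put the special left component first. The orbits then correspond to the pairs $(E,e)$. Indeed, $E$ is the Galois closure of $h^*$, and $(E,e)$ determines the collision by Theorem 3.3. For $e=2$ there are $q-s_q$ stable orbits, one for each ordinary $j$-invariant in $\mathbb F_q$. For $e\in\{3,4,6\}$ the $j$-invariant is $0$ or $1728$, and that curve is ordinary precisely when $e\mid p-1$. So we subtract $(q^3-q)(q-s_q+\iota)$.

Adding the four contributions gives the formula. ∎

By Deuring's classical count, $s_p$ is a fixed multiple of the class number of $\mathbb Q(\sqrt{-p})$, with a factor depending only on $p$ modulo 8. Over prime fields, class numbers thus enter the count for rational functions, although they are absent from the count for polynomials.

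## 7 Conclusion

We have shown that, in large degree and with wild ramification indices up to $p^2/N$, an indecomposable Ritt pair has a special member or lies in one of two explicit families. At degree $p^2$, this yields all collisions of rational functions and an exact count over finite fields, for large $p$.

Three questions remain. First, we have not made $N$ explicit, so small degrees and small primes are not covered. Second, beyond degree $p^2$ we have not listed the partners of the special functions. Third, Theorem 3.2 and Proposition 3.4 show that further families appear when the wild ramification indices reach the order of $p^2$. Theorem 4.1 holds in that range as well, but we have no classification there.

## References

R. M. Avanzi & U. M. Zannier (2003). The equation $f(X)=f(Y)$ in rational functions $X=X(t)$, $Y=Y(t)$. *Compositio Math.* 139, 263–295.

R. Blankertz, J. von zur Gathen & K. Ziegler (2013). Compositions and collisions at degree $p^2$. *J. Symbolic Comput.* 59, 113–145. arXiv:1202.5810.

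C. J. Bushnell & G. Henniart (2017). Strong exponent bounds for the local Rankin–Selberg convolution. arXiv:1603.01152.

F. Dorey & G. Whaples (1974). Prime and composite polynomials. *J. Algebra* 28, 88–101.

J. von zur Gathen (2009). Counting decomposable univariate polynomials. arXiv:0901.0054.

S. Lang (1956). Algebraic groups over finite fields. *Amer. J. Math.* 78, 555–563.

E. Lapid (2020). On an inequality of Bushnell–Henniart for Rankin–Selberg conductors. arXiv:2008.09489.

D. Neftin & M. E. Zieve (2024). Monodromy groups of product type. arXiv:2403.17168.

F. Pakovich (2018). On algebraic curves $A(x)-B(y)=0$ of genus zero. *Math. Z.* 288, 299–310. arXiv:1505.01007.

F. Pakovich (2026). On intersections of function fields. arXiv:2603.29609.

J. F. Ritt (1922). Prime and composite polynomials. *Trans. Amer. Math. Soc.* 23, 51–66.

J.-P. Serre (1979). *Local Fields*. Springer.

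R. C. Valentini & M. L. Madan (1980). A Hauptsatz of L. E. Dickson and Artin–Schreier extensions. *J. Reine Angew. Math.* 318, 156–177.

J. F. Voloch (1990). Explicit $p$-descent for elliptic curves in characteristic $p$. *Compositio Math.* 74, 247–258.

U. Zannier (1993). Ritt's second theorem in arbitrary characteristic. *J. Reine Angew. Math.* 445, 175–203.

K. Ziegler (2014). Tame decompositions and collisions. arXiv:1402.5945.
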